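\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\id}{\mathrm{id}}

\title{The Tukey Order on Iterated Normal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Tukey order on the $\sigma$-complete ultrafilters of Mitchell's models $L[\vec U]$, solving a problem raised by Benhamou. We prove in ZFC that the Tukey type of a finite iteration of normal measures has a complete invariant, namely the set of ultrafilters derived from its critical points. We also show in ZFC that normal measures are Tukey minimal. Finally, we show that every ultrafilter Tukey below a normal measure is isomorphic to a finite power of it, provided that either the Ultrapower Axiom holds, or GCH holds and there is no inner model with a Woodin cardinal. Under either hypothesis this answers a question of Benhamou and Dobrinen.
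\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the \textit{Tukey order} on $\sigma$-complete ultrafilters:
\begin{definition}
Let $F$ and $G$ be filters. We write $G\leq_T F$ if there is a $\subseteq$-preserving map $f\colon F\rightarrow G$ whose range is a base for $G$. We call such a map a \textit{reduction}. We write $F\equiv_T G$ if $F\leq_T G$ and $G\leq_T F$.
\end{definition}
This agrees with the usual Tukey order on the directed sets $(F,\supseteq)$ and $(G,\supseteq)$; see \cite{DT}. The basic classification result over $\omega$ is due to Todorcevic \cite[Theorem 24]{RT}:
\begin{theorem}\label{thm:todorcevic}
A nonprincipal ultrafilter over $\omega$ which is Tukey below a Ramsey ultrafilter $U$ is isomorphic to a countable Fubini iterate of $U$.
\end{theorem}

Benhamou and Dobrinen \cite{BD} developed the theory over a measurable cardinal $\kappa$. They showed that the Fubini product of two $\kappa$-complete ultrafilters over $\kappa$ is Tukey equivalent to their Cartesian product. In particular, the nonprincipal $\sigma$-complete ultrafilters of $L[U]$ form a single Tukey class. At the other end of the order, Benhamou and Goldberg \cite{BG} identified the Tukey-top ultrafilters, assuming the Ultrapower Axiom (UA) and the Dodd soundness of irreducible ultrafilters.

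These results leave open how the remaining ultrafilters compare with each other. Benhamou \cite[Introduction]{Ben} proposed determining the Tukey order under UA, and singled out the following case:
\begin{question}\label{q:mitchell}
What is the structure of the Tukey order on the $\sigma$-complete ultrafilters of a Mitchell model $L[\vec U]$, where $\vec U$ is a coherent sequence of normal measures?
\end{question}

We give a complete answer. Call an ultrafilter $U$ a \textit{normal iteration} if $j_U$ is a finite iterated ultrapower by normal measures with critical points $\kappa_0<\dots<\kappa_{n-1}$. Each measure may depend on the earlier critical points, and the $\kappa_m$ need not be images of a single cardinal. The \textit{spectrum} $\Sp(U)$ is the set of ultrafilters derived from $j_U$ using one of the ordinals $\kappa_m$. Our first theorem is proved in ZFC.
\begin{mtheorem}\label{main:spectrum}
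If $U$ and $W$ are normal iterations, then $W\leq_T U$ if and only if $\Sp(W)\subseteq\Sp(U)$.
\end{mtheorem}
For Fubini products of normal measures over a single cardinal, the implication from right to left follows from the product theorem of \cite{BD}.

In a Mitchell model every $\sigma$-complete ultrafilter is a normal iteration. Let $\mathcal E$ be the class of ultrafilters that belong to some spectrum.
\begin{mtheorem}\label{main:mitchell}
In $L[\vec U]$, the map $U\mapsto\Sp(U)$ induces an isomorphism from the Tukey classes of $\sigma$-complete ultrafilters onto the finite downward closed subsets of $(\mathcal E,\leq_{RK})$, ordered by inclusion. In particular, these classes form a distributive lattice in which every element has finitely many predecessors.
\end{mtheorem}

Outside of these models, a normal iteration might have Tukey predecessors of other kinds. The simplest instance of this issue was raised in \cite[Section 8]{BD}:
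\begin{question}\label{q:BD}
Does Theorem \ref{thm:todorcevic} generalize to normal measures?
\end{question}
As Benhamou and Dobrinen point out, the Ramsey theory behind Theorem \ref{thm:todorcevic} is not available here, since it would produce homogeneous sets for colorings of $[\kappa]^\omega$. Our substitute is the fact that a normal measure does not belong to its own ultrapower.
\begin{mtheorem}\label{main:normal}
Let $U$ be a normal measure and let $W\leq_T U$ be a nonprincipal ultrafilter.
\begin{enumerate}
\item $W\equiv_T U$. Moreover, either $W$ is isomorphic to a finite Fubini power $U^n$, or $U^n\leq_{RF}W$ for every $n<\omega$.
\item If UA holds, then $W$ is isomorphic to some $U^n$.
\item If GCH holds and there is no inner model with a Woodin cardinal, then $W$ is isomorphic to some $U^n$.
\end{enumerate}
\end{mtheorem}
We do not know whether ZFC alone excludes the second alternative in (1), so our answer to Question \ref{q:BD} does depend on one of these hypotheses.

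All of these results come from an analysis of the ultrafilters that lie Tukey below a \textit{diagonal filter} (Definition \ref{def:diagonal}). The main examples of diagonal filters are intersections of normal measures. Under UA the analysis gives a characterization:
\begin{mtheorem}[UA]\label{main:UA}
An ultrafilter is a normal iteration if and only if it is Tukey below a diagonal filter. Consequently, the ultrafilters Tukey below a normal iteration $U$ are exactly the normal iterations $W$ with $\Sp(W)\subseteq\Sp(U)$.
\end{mtheorem}

Two of our techniques are used in \cite{BG} to study the top class. One is to extract Tukey information from initial segments of the sets $j(A)$, and the other is to remove Rudin-Frol\'ik factors one at a time. The main new step is that a Tukey reduction to a diagonal filter \textit{produces} such a factor (Proposition \ref{prop:step}).

The paper is arranged in the following way:
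\begin{itemize}
\item Section 2 lists the background results that we use.
\item Section 3 introduces diagonal filters and treats the normal measures Tukey below them.
\item Section 4 factors an arbitrary ultrafilter Tukey below a diagonal filter and proves Main Theorem \ref{main:normal}(1).
\item Section 5 proves Main Theorem \ref{main:spectrum}.
\item Section 6 proves Main Theorems \ref{main:mitchell} and \ref{main:UA} and the rest of Main Theorem \ref{main:normal}.
\item Section 7 contains some questions.
\end{itemize}

\subsection{Notation}
For a $\sigma$-complete ultrafilter $U$, the ultrapower embedding is $j_U\colon V\rightarrow M_U$. A \textit{normal measure} is a normal nonprincipal $\kappa$-complete ultrafilter over an uncountable cardinal $\kappa$. We identify a finite set of ordinals with its increasing enumeration.

We also identify a filter over an ordinal with the filter it generates over any larger ordinal. This does not affect its Tukey type, and it lets us compare and intersect filters over different ordinals. For instance, if $F$ is a filter over $\delta$ and $D$ is a normal measure over $\kappa\leq\delta$, then $F\subseteq D$ means that $A\cap\kappa\in D$ for all $A\in F$.

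\section{Preliminaries}
We refer to \cite{Kan} and \cite{Gol} for the standard facts on ultrapowers and their iterations.

Suppose that $k\colon N\rightarrow M$ is elementary and $x\in k(X)$. The $N$-ultrafilter \textit{derived from $k$ using $x$} is $\{Y\in P(X)^N\mid x\in k(Y)\}$. An ultrafilter $W$ is \textit{Rudin-Keisler below} $U$, written $W\leq_{RK}U$, if it is the image of $U$ under some function $\pi$. In this case $A\mapsto\pi[A]$ is a reduction, so $W\leq_T U$. For $\sigma$-complete $U$, these $W$ are exactly the ultrafilters derived from $j_U$. Two $\sigma$-complete ultrafilters are isomorphic if and only if each is Rudin-Keisler below the other, if and only if they have the same ultrapower embedding.

If $G\leq_T F$ and $F$ is $\chi$-complete, then so is $G$. This is immediate from the monotonicity of reductions.

\begin{definition}\label{def:iteration}
A $\sigma$-complete ultrafilter $U$ is a \textit{normal iteration of length $n<\omega$} if there is an iterated ultrapower
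$$V=M_0\xrightarrow{j_{0,1}}M_1\xrightarrow{j_{1,2}}\cdots\xrightarrow{j_{n-1,n}}M_n=M_U$$
such that:
\begin{enumerate}
\item $M_{m+1}=\Ult(M_m,D_m)$, where $D_m\in M_m$ is a normal measure of $M_m$ over $\kappa_m$.
\item $\kappa_0<\dots<\kappa_{n-1}$ and $j_{0,n}=j_U$.
\end{enumerate}
Its \textit{spectrum} is $\Sp(U)=\{E_m\mid m<n\}$, where $E_m$ is the ultrafilter derived from $j_U$ using $\kappa_m$.
\end{definition}
The principal ultrafilters are the normal iterations of length $0$. Since the critical points increase,
\begin{equation}\label{eq:spectrum}
A\in E_m\iff j_{0,m}(A)\in D_m.
\end{equation}
Every element of $M_m$ has the form $j_{0,m}(h)(\kappa_0,\dots,\kappa_{m-1})$.

An ordinal $\xi$ is a \textit{generator} of $j_U$ if it is not of the form $j_U(h)(t)$ for any function $h$ and finite $t\subseteq\xi$. The generators of a normal iteration are exactly its critical points. Indeed, the range of $j_{m,n}$ consists of the sets $j_U(h)(\kappa_0,\dots,\kappa_{m-1})$, and for $m<n$ the least ordinal outside this range is $\kappa_m$. In particular, the iteration and the spectrum are determined by $U$.

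We use the following consequence of Mitchell's comparison theory \cite{Mit74}; see also \cite{Mit10}.
\begin{theorem}[Mitchell]\label{thm:mitchell}
In $L[\vec U]$, every $\sigma$-complete ultrafilter is a normal iteration.
\end{theorem}

For $\sigma$-complete ultrafilters, the \textit{Rudin-Frol\'ik order} is defined by $U\leq_{RF}W$ if $j_W=(j_Z)^{M_U}\circ j_U$ for some $\sigma$-complete ultrafilter $Z$ of $M_U$. The relation is strict when $Z$ is nonprincipal. The only consequence of UA that we need is the following \cite[Theorem 5.3.14]{Gol}:
\begin{theorem}[Goldberg, UA]\label{thm:acc}
No $\sigma$-complete ultrafilter is a Rudin-Frol\'ik upper bound for an infinite sequence $U_0<_{RF}U_1<_{RF}\cdots$.
\end{theorem}
By work of Gitik \cite{Git}, this can fail without UA.

In Section 6 we also use the core model $K$. Part (1) below is due to Jensen and Steel \cite{JS}, and part (2) is a case of the condensation lemma \cite[Theorem 5.1]{Steel}.
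\begin{theorem}\label{thm:K}
Suppose that there is no inner model with a Woodin cardinal.
\begin{enumerate}
\item $K$ is a definable extender model which is unchanged by set forcing and computes successors of singular cardinals correctly.
\item Suppose that $J$ is a level of $K$ and $\pi\colon \bar J\rightarrow J$ is elementary. If $\crit(\pi)$ is a cardinal and equals the projectum $\rho_\omega(\bar J)$, then $\bar J$ is a level of $K$.
\end{enumerate}
\end{theorem}
Applying (1) in a Prikry extension shows that $(\kappa^+)^K=\kappa^+$ for every measurable cardinal $\kappa$.

\section{Diagonal filters and normal measures}
\begin{definition}\label{def:diagonal}
A proper filter $F$ over an ordinal $\delta$ is \textit{diagonal} if:
\begin{enumerate}
\item the set of uncountable strong limit cardinals below $\delta$ belongs to $F$.
\item whenever $A_\nu\in F$ for all $\nu<\delta$, the set
$$\Delta_{\nu<\delta}A_\nu=\{\alpha<\delta\mid \forall\nu<\alpha,\ \alpha\in A_\nu\}$$
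belongs to $F$.
\end{enumerate}
\end{definition}
We do not require $F$ to contain the final segments of $\delta$, so the notion is unaffected by enlarging $\delta$. The intersection of any nonempty set of normal measures is diagonal, even if they live on different cardinals.

If $F$ is diagonal and $\delta\setminus\chi\in F$, then $F$ is closed under intersections of $\chi$ many sets. Hence (1) implies that diagonal filters are $\sigma$-complete, and so is every ultrafilter Tukey below one.

The next lemma says that after a normal ultrapower, $j_D[F]$ generates $j_D(F)$ above the critical point.
\begin{lemma}\label{lem:generate}
Let $F$ be a diagonal filter, let $D$ be a normal measure over $\kappa$, and let $i=j_D$. Suppose that $A\in F$, $B\in i(F)$ and $i(A)\cap(\kappa+1)\subseteq B$. Then $i(A')\subseteq B$ for some $A'\in F$.
\end{lemma}
\begin{proof}
We may assume that $F$ is over some $\delta\geq\kappa$. Write $B=[\nu\mapsto B_\nu]_D$ with $B_\nu\in F$ for $\nu<\kappa$, and put $B_\nu=\delta$ for $\kappa\leq\nu<\delta$. Let $A'=A\cap\Delta_{\nu<\delta}B_\nu$, and take $\alpha\in i(A')$. If $\alpha\leq\kappa$, then $\alpha\in B$ by hypothesis. If $\alpha>\kappa$, then $\alpha$ belongs to the $\kappa$-th set of the sequence $i(\langle B_\nu\rangle_{\nu<\delta})$, which is $B$.
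\end{proof}

\begin{theorem}\label{thm:normalbelow}
If $F$ is a diagonal filter and $D\leq_T F$ is a normal measure, then $F\subseteq D$.
\end{theorem}
\begin{proof}
Let $D$ be over $\kappa$, let $i=j_D$, and fix a reduction $f\colon F\rightarrow D$. Suppose that $A_0\in F$ but $\kappa\notin i(A_0)$. We will show that $D\in M_D$, which is impossible.

For $\nu<\kappa$, let
$$\mathcal H_\nu=\{a\subseteq\nu\mid \text{for all }B\in F,\text{ if }B\cap(\nu+1)=a\text{ then }\nu\in f(B)\},$$
and let $\mathcal H=[\nu\mapsto\mathcal H_\nu]_D$. For $a\subseteq\kappa$, define
$$g(a)=\{\nu\in\kappa\setminus A_0\mid a\cap\nu\in\mathcal H_\nu\}.$$
By normality, $g(a)\in D$ if and only if $a\in\mathcal H$. The sets $\mathcal H$, $A_0\cap\kappa$ and $\langle\mathcal H_\nu\rangle_{\nu<\kappa}$ belong to $M_D$. So $\mathcal B=\{g(a)\mid a\in\mathcal H\}$ is a subset of $D$ which belongs to $M_D$. Since $P(\kappa)\subseteq M_D$, it suffices to show that $\mathcal B$ is a base for $D$.

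Given $X\in D$, choose $A\in F$ with $A\subseteq A_0$ and $f(A)\subseteq X$. Let $a=A\cap\kappa$, so that $a=i(A)\cap(\kappa+1)$. Suppose that $B\in i(F)$ and $B\cap(\kappa+1)=a$. Lemma \ref{lem:generate} gives $A'\in F$ with $i(A')\subseteq B$, and then
$$\kappa\in i(f(A'))=i(f)(i(A'))\subseteq i(f)(B).$$
This shows that $a\in\mathcal H$, so $g(a)\in\mathcal B$. Finally, if $\nu\in g(a)$ then $\nu\notin A$, so $A\cap(\nu+1)=a\cap\nu\in\mathcal H_\nu$ and therefore $\nu\in f(A)$. Thus $g(a)\subseteq X$.
\end{proof}

\section{Factoring Tukey reductions}
Let $W$ be Tukey below a diagonal filter, and let $D$ be its normal projection. We will show that the factor map from $M_D$ to $M_W$ is an ultrapower by an ultrafilter that belongs to $M_D$. We use the following criterion, in which the filters $Z_a$ are allowed to be improper.

\begin{lemma}\label{lem:few}
Let $k\colon N\rightarrow M$ be an elementary embedding of inner models of ZFC. Suppose that $k$ is the identity on $\chi$, an infinite cardinal of $N$. Let $Z$ be the $N$-ultrafilter over $X$ derived from $k$ using $x$. Assume that:
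\begin{enumerate}
\item in $N$, $\langle Z_a\rangle_{a\in I}$ is a sequence of $(2^\chi)^+$-complete filters over $X$, and $|I|\leq\chi$.
\item for every $Y\in Z$ there is $a\in I$ such that $Y\in Z_a\subseteq Z$.
\end{enumerate}
Then $Z=Z_a$ for some $a\in I$.
\end{lemma}
\begin{proof}
We begin by working in $N$. For each $a\in I$, choose $Y_a\subseteq X$ such that neither $Y_a$ nor $X\setminus Y_a$ belongs to $Z_a$. If there is no such set, let $Y_a=X$. Define $h\colon X\rightarrow P(I)$ by $h(y)=\{a\mid y\in Y_a\}$, and let
$$S_a=\{s\subseteq I\mid X\setminus h^{-1}[\{s\}]\notin Z_a\}.$$
By the completeness of $Z_a$, for every $S\subseteq P(I)$ we have $h^{-1}[S]\in Z_a$ if and only if $S_a\subseteq S$. Now use Bernstein's construction. Going through the sets $S_a$ of size at least $\chi$ in at most $\chi$ steps, pick two new points from each. This yields $R\subseteq P(I)$ such that each of these sets meets both $R$ and its complement.

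We now return to $Z$. One of $h^{-1}[R]$ and $X\setminus h^{-1}[R]$ belongs to $Z$, and hence to some $Z_a\subseteq Z$. Then $S_a$ is contained in $R$ or disjoint from $R$, so $|S_a|^N<\chi$. Since $h^{-1}[S_a]\in Z$, we have $k(h)(x)\in k(S_a)=k[S_a]$. Therefore $h$ is constant on some $Y\in Z$.

Choose $b\in I$ with $Y\in Z_b\subseteq Z$. The set $Y$ is contained in $Y_b$ or disjoint from it, so $Z_b$ contains $Y_b$ or its complement. By the choice of $Y_b$, the filter $Z_b$ decides every subset of $X$ in $N$. As $Z_b\subseteq Z$, it follows that $Z_b=Z$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $F$ be a diagonal filter and let $W\leq_T F$ be a nonprincipal ultrafilter. Let $D$ be the normal measure derived from $j_W$ using $\kappa=\crit(j_W)$, and let $k\colon M_D\rightarrow M_W$ be the factor map. Then $F\subseteq D$, and there are $Z,F'\in M_D$ such that:
\begin{enumerate}
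\item $k$ is the ultrapower embedding of $M_D$ by $Z$.
\item in $M_D$, $F'$ is a diagonal filter extending $j_D(F)$, and $Z\leq_T F'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $D\leq_{RK}W\leq_T F$, Theorem \ref{thm:normalbelow} gives $F\subseteq D$.

Write $i=j_D$, $N=M_D$ and $\chi=(2^\kappa)^N$. We have $k(\kappa)=\kappa$, and both models contain $P(\kappa)$. So $k(P(\kappa))=k[P(\kappa)]$. Applying $k$ to a bijection between $P(\kappa)$ and $\chi$ gives $k(\chi)=k[\chi]$. Hence $k$ is the identity on $\chi$.

Let $W$ be over $X$, let $x=[\id]_W$, and fix $\pi\colon X\rightarrow\kappa$ with $j_W(\pi)(x)=\kappa$. Let $Z$ be the $N$-ultrafilter over $i(X)$ derived from $k$ using $x$. Every element of $M_W$ has the form $k(i(h))(x)$, so $k$ is the ultrapower embedding of $N$ by $Z$. The set
$$Q=\{y\in i(X)\mid i(\pi)(y)=\kappa\}$$
belongs to $Z$. Moreover, the sets $i(X')\cap Q$ for $X'\in W$ form a base for $Z$. Indeed, if $Y=i(g)(\kappa)$ belongs to $Z$, then $X'=\{y\in X\mid y\in g(\pi(y))\}$ belongs to $W$, and $i(X')\cap Q\subseteq Y$.

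Let $F$ be over $\delta$ and fix a reduction $f\colon F\rightarrow W$. In $N$, define
$$F'=\{B\subseteq i(\delta)\mid B\cup(\kappa+1)\in i(F)\}.$$
This filter extends $i(F)$, and it is proper because $i(F)\subseteq i(D)$. It inherits closure under diagonal intersections from $i(F)$, so it is diagonal. It concentrates on strong limit cardinals above $\kappa$, so it is $(2^\chi)^+$-complete in $N$.

Still in $N$, let $I=\{B\cap(\kappa+1)\mid B\in i(F)\}$, so that $|I|\leq\chi$. If $a\in I$ and $B\in F'$, then $a\cup(B\setminus(\kappa+1))\in i(F)$. We may therefore define
$$f_a(B)=i(f)\big(a\cup(B\setminus(\kappa+1))\big)\cap Q.$$
Let $Z_a$ be the possibly improper filter generated by the range of $f_a$. Since $f_a$ is monotone, $Z_a$ is $(2^\chi)^+$-complete.

We verify hypothesis (2) of Lemma \ref{lem:few}. Given $Y\in Z$, choose $A\in F$ with $i(f(A))\cap Q\subseteq Y$, and let $a=i(A)\cap(\kappa+1)$. Then $f_a(i(A))=i(f(A))\cap Q$, so $Y\in Z_a$. For any $B\in F'$, Lemma \ref{lem:generate} gives $A'\in F$ with $i(A')\subseteq a\cup(B\setminus(\kappa+1))$. Hence $f_a(B)\supseteq i(f(A'))\cap Q$, which belongs to $Z$. Thus $Z_a\subseteq Z$.

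By Lemma \ref{lem:few}, $Z=Z_a$ for some $a\in I$. So $Z\in N$, and $f_a$ witnesses in $N$ that $Z\leq_T F'$.
\end{proof}

Unless $Z$ is principal, the pair $Z,F'$ satisfies the hypotheses of the proposition in $M_D$, so the argument can be repeated.

\begin{theorem}\label{thm:factor}
Let $F$ be a diagonal filter and let $W\leq_T F$ be an ultrafilter. Then there is an iterated ultrapower of $V$ by normal measures $D_n\in M_n$ for $n<\ell$, where $\ell\leq\omega$, with increasing critical points $\kappa_n$ and the following properties:
\begin{enumerate}
\item $j_{0,n}(F)\subseteq D_n$ for all $n<\ell$.
\item for each finite $n\leq\ell$ there is an ultrapower embedding $k_n\colon M_n\rightarrow M_W$ given by an ultrafilter in $M_n$. We have $k_0=j_W$, and for $n<\ell$ we have $\crit(k_n)=\kappa_n$ and $k_n=k_{n+1}\circ j_{n,n+1}$.
\item $\ell$ is finite if and only if $W$ is a normal iteration. In that case $j_W=j_{0,\ell}$, and every member of $\Sp(W)$ extends $F$.
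\end{enumerate}
\end{theorem}
\begin{proof}
Let $W_0=W$ and $F_0=F$. Suppose that in $M_n$ we have an ultrafilter $W_n$ and a diagonal filter $F_n\supseteq j_{0,n}(F)$ with $W_n\leq_T F_n$. Let $k_n$ be the ultrapower embedding of $M_n$ by $W_n$. If $W_n$ is principal, stop and set $\ell=n$. Otherwise, apply Proposition \ref{prop:step} in $M_n$ to obtain $D_n$, $W_{n+1}$ and $F_{n+1}$. The factor map $k_{n+1}$ is the identity on $\kappa_n+1$, so the critical points increase. This gives (1) and (2).

If $\ell$ is finite, then $k_\ell$ is the identity, so $j_W=j_{0,\ell}$. The members of $\Sp(W)$ then extend $F$ by (1) and \eqref{eq:spectrum}. Conversely, each $\kappa_n$ is a generator of $j_W$, because the range of $k_n$ includes $j_W[V]\cup\kappa_n$ and omits $\kappa_n$. A normal iteration has only finitely many generators.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:normal}(1)]
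Apply Theorem \ref{thm:factor} with $F=U$. Since $U$ is an ultrafilter, $D_n=j_{0,n}(U)$ for all $n<\ell$. Hence $j_{0,n}=j_{U^n}$, and $U^n\leq_{RF}W$ for every finite $n\leq\ell$. If $\ell$ is finite, then $W$ is isomorphic to $U^\ell$. In any case $\ell\geq1$, so $U\leq_{RK}W$ and therefore $U\equiv_T W$.
\end{proof}

\begin{corollary}
The minimal Tukey classes of nonprincipal $\sigma$-complete ultrafilters are exactly the classes of normal measures. Each of them contains exactly one normal measure.
\end{corollary}
\begin{proof}
Every such ultrafilter is Rudin-Keisler above a normal measure. Now use Main Theorem \ref{main:normal}(1) and Theorem \ref{thm:normalbelow}.
\end{proof}

\section{The spectrum of a normal iteration}
The filter $\bigcap\Sp(U)$ need not be diagonal. However, it is a union of diagonal filters, each of which is Tukey above $U$.

\begin{proposition}\label{prop:base}
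Let $U$ be a nonprincipal normal iteration, and let $G=\bigcap\Sp(U)$.
\begin{enumerate}
\item For every $A_0\in G$ there is a diagonal filter $F\subseteq G$ such that $A_0\in F$ and $U\leq_T F$.
\item $U\equiv_T G$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation of Definition \ref{def:iteration}, and fix $\delta>\kappa_{n-1}$. Passing to an isomorphic ultrafilter, we may assume that $U$ is the ultrafilter over $[\delta]^n$ derived from $j_{0,n}$ using $\{\kappa_0,\dots,\kappa_{n-1}\}$. Then $A\in G$ if and only if $[A]^n\in U$.

Fix $A_0\in G$. Choose a function $u$ on $[\delta]^{<n}$ such that
$$D_m=j_{0,m}(u)(\{\kappa_0,\dots,\kappa_{m-1}\})\quad\text{for all }m<n.$$
Let $T$ be the set of $t\in[\delta]^{<n}$ such that $u(t)$ is a normal measure containing $A_0$, over a cardinal $\mu\leq\delta$ with $t\subseteq\mu$. By \eqref{eq:spectrum}, $\{\kappa_0,\dots,\kappa_{m-1}\}\in j_{0,m}(T)$ for all $m<n$. Let $\mathcal S=u[T]$ and $F=\bigcap\mathcal S$. Then $F$ is a diagonal filter containing $A_0$. Also $j_{0,m}(F)\subseteq D_m$ for each $m<n$, so $F\subseteq G$.

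We first find pairwise disjoint sets $C_Z\in Z$ for $Z\in\mathcal S$. For distinct $Z,Z'\in\mathcal S$, choose disjoint sets $S(Z,Z')\in Z$ and $S(Z',Z)\in Z'$. Let $C_Z$ consist of the $\alpha<\delta$ such that:
\begin{itemize}
\item $Z=u(t)$ for some $t\in T$ with $t\subseteq\alpha$.
\item $\alpha\in S(Z,u(t))$ for every $t\in T$ with $t\subseteq\alpha$ and $u(t)\neq Z$.
\end{itemize}
By normality, $C_Z\in Z$. A common point of $C_Z$ and $C_{Z'}$ would lie in $S(Z,Z')\cap S(Z',Z)$, so these sets are pairwise disjoint. By \L o\'s's theorem, $U$ contains the set
$$X_0=\{x\in[\delta]^n\mid \text{for all }m<n,\ x\restriction m\in T\text{ and }x(m)\in C_{u(x\restriction m)}\}.$$

\begin{claim}
For every $X\in U$ there is $A\in F$ such that $X_0\cap[A]^n\subseteq X$.
\end{claim}
\begin{proof}[Proof of claim]
Call $x\in[\delta]^n$ \textit{good} if $x\in X$. By downward recursion on $|t|$, call $t\in T$ \textit{good} if the set
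$$B_t=\{\alpha\mid t\subseteq\alpha\text{ and }t\cup\{\alpha\}\text{ is good}\}$$
belongs to $u(t)$. By downward induction on $m$, the set $\{\kappa_0,\dots,\kappa_{m-1}\}$ belongs to the image under $j_{0,m}$ of the collection of good sets. In particular, $\emptyset$ is good.

For $Z\in\mathcal S$, let $A_Z$ be the set of $\alpha\in C_Z$ such that $\alpha\in B_t$ for every good $t\in T$ with $t\subseteq\alpha$ and $u(t)=Z$. By normality, $A_Z\in Z$. So $A=\bigcup_{Z\in\mathcal S}A_Z$ belongs to $F$.

Let $x\in X_0\cap[A]^n$. We show by induction on $m\leq n$ that $x\restriction m$ is good. Suppose that $m<n$ and $t=x\restriction m$ is good. Then $x(m)\in A\cap C_{u(t)}$, and this set equals $A_{u(t)}$ by disjointness. Thus $x(m)\in B_t$, so $x\restriction(m+1)$ is good. Taking $m=n$ gives $x\in X$.
\end{proof}

By the claim, $A\mapsto X_0\cap[A]^n$ is a reduction both from $F$ to $U$ and from $G$ to $U$. This proves (1) and $U\leq_T G$. In the other direction, $X\mapsto\bigcup X$ is a monotone map from $U$ to $G$. It sends $[A]^n$ to $A$ for each $A\in G$, so it is a reduction.
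\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:spectrum}]
Principal ultrafilters are Tukey below every filter, and only principal ultrafilters are Tukey below them. So we may assume that $U$ and $W$ are nonprincipal.

Suppose that $\Sp(W)\subseteq\Sp(U)$. Since $\Sp(U)$ is finite, there is a set $S$ which belongs to each member of $\Sp(W)$ and to no other member of $\Sp(U)$. Then $A\mapsto A\cap S$ is a reduction from $\bigcap\Sp(U)$ to $\bigcap\Sp(W)$. By Proposition \ref{prop:base}(2), $W\leq_T U$.

Conversely, suppose that $W\leq_T U$, and let $E\in\Sp(W)$. If $E\notin\Sp(U)$, then by finiteness there is $A_0\in\bigcap\Sp(U)$ with $A_0\notin E$. Proposition \ref{prop:base}(1) gives a diagonal filter $F$ with $A_0\in F$ and $W\leq_T U\leq_T F$. By Theorem \ref{thm:factor}(3), $F\subseteq E$. This is a contradiction.
\end{proof}

To describe the resulting order, we also need to know that spectra are closed under unions.
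\begin{lemma}\label{lem:union}
If $U$ and $W$ are normal iterations, then there is a normal iteration with spectrum $\Sp(U)\cup\Sp(W)$.
\end{lemma}
\begin{proof}
We argue by induction on the sum of the lengths. We may assume that both are nonprincipal and that $\kappa=\crit(j_U)\leq\crit(j_W)$. Let $D$ be the first measure in the iteration of $U$, and let $i=j_D$. In $M_D$, the rest of that iteration is given by a shorter normal iteration $U'$. All critical points of $U'$ and of $i(W)$ are above $\kappa$.

By the induction hypothesis and elementarity, $M_D$ has a normal iteration $Y'$ whose spectrum is $\Sp(U')\cup\Sp(i(W))$, as computed in $M_D$. Each member of this spectrum concentrates above $\kappa$, so the critical points of $Y'$ are above $\kappa$. Therefore $(j_{Y'})^{M_D}\circ i$ is the embedding of a normal iteration $Y$, and
$$\Sp(Y)=\{D\}\cup\{i^{-1}[E]\mid E\in\Sp(Y')^{M_D}\}=\Sp(U)\cup\Sp(W).\qedhere$$
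\end{proof}

\section{In the canonical inner models}
We start with the consequences of UA.
\begin{proof}[Proof of Main Theorems \ref{main:UA} and \ref{main:normal}(2)]
Let $W$ be Tukey below a diagonal filter, and apply Theorem \ref{thm:factor}. Each $j_{0,n}$ is the ultrapower embedding of an ultrafilter $U_n$, and $U_n\leq_{RF}W$. If $\ell=\omega$, then $U_0<_{RF}U_1<_{RF}\cdots$, contradicting Theorem \ref{thm:acc}. So $\ell$ is finite and $W$ is a normal iteration. When the diagonal filter is a normal measure $U$, we saw in Section 4 that $W$ is then isomorphic to $U^\ell$.

Conversely, every nonprincipal normal iteration is Tukey below a diagonal filter by Proposition \ref{prop:base}(1). For principal ultrafilters, use the principal filter at $\beth_\omega$. The last assertion of Main Theorem \ref{main:UA} now follows from Main Theorem \ref{main:spectrum}.
\end{proof}

Next we answer Question \ref{q:mitchell}.
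\begin{proof}[Proof of Main Theorem \ref{main:mitchell}]
By Theorem \ref{thm:mitchell} and Main Theorem \ref{main:spectrum}, the Tukey classes are isomorphic to the spectra, ordered by inclusion. It remains to identify the spectra.

Let $E\in\mathcal E$. Then $E$ is derived from some ultrapower embedding using a generator, and the factor map sends $[\id]_E$ to that generator. It follows that $[\id]_E$ is a generator of $j_E$, so $E\in\Sp(E)$. In fact, $[\id]_E$ is the largest generator of $j_E$, since it generates $M_E$. So $E$ is determined by $j_E$, and $\leq_{RK}$ is antisymmetric on $\mathcal E$.

For any $\sigma$-complete ultrafilter $W$, we now have
$$E\in\Sp(W)\ \Longrightarrow\ E\leq_{RK}W\ \Longrightarrow\ E\leq_T W\ \Longrightarrow\ E\in\Sp(E)\subseteq\Sp(W).$$
Therefore $\Sp(W)=\{E\in\mathcal E\mid E\leq_{RK}W\}$, which is finite and downward closed. Conversely, a finite downward closed subset of $\mathcal E$ is the union of the spectra of its members. So it is a spectrum by Lemma \ref{lem:union}.
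\end{proof}

Finally, we replace UA by a smallness assumption. Theorem \ref{thm:acc} is no longer available, so we repeat the argument of Theorem \ref{thm:normalbelow} at the supremum of the critical points. This requires that the $\omega$-th iterate's power set of that supremum be an element of $M_W$, and we use the core model to show that it is.

\begin{proof}[Proof of Main Theorem \ref{main:normal}(3)]
Let $U$ be over $\kappa$. Suppose towards a contradiction that $\ell=\omega$ when Theorem \ref{thm:factor} is applied with $F=U$. Let $i\colon V\rightarrow N$ be the $\omega$-th iterated ultrapower by $U$, and put
$$s=\{\kappa_n\mid n<\omega\},\qquad\lambda=\sup s=i(\kappa).$$
Recall that every element of $N$ has the form $i(h)(s\restriction n)$. Also, a set in $P(\lambda)^N$ belongs to $i(U)$ if and only if it contains all but finitely many $\kappa_n$.

The maps $k_n$ induce an embedding $k\colon N\rightarrow M_W$ which is the identity on $\lambda$ and satisfies $k\circ i=j_W$. Since $M_W$ is closed under countable sequences, $s\in M_W$. So $\lambda$ is a singular cardinal there, and $\lambda<k(\lambda)=j_W(\kappa)$.

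Let $X$ be the set of subsets of $\kappa$ of order type $\omega$. The ultrafilter over $X$ derived from $j_W$ using $s$ is also Tukey below $U$. Its ultrapower is the collapse of a hull of $M_W$ which includes $k[N]\cup\{s\}$, and the collapse fixes $s$ and all ordinals up to $\lambda$. Replacing $W$ by this ultrafilter, and writing $j\colon V\rightarrow M$ for its ultrapower, we may assume that:
\begin{itemize}
\item $W\leq_T U$ is over $X$, and $[\id]_W=s$.
\item $k\colon N\rightarrow M$ is elementary, $k\circ i=j$, and $\crit(k)=\lambda$.
\end{itemize}
Note that $V_\lambda^N=V_\lambda^M$. Every subset $B$ of this set that lies in $N$ also lies in $M$, since $B=k(B)\cap V_\lambda^M$.

\begin{claim}\label{claim:power}
$P(\lambda)^N\in M$.
\end{claim}
\begin{proof}[Proof of claim]
Let $J$ be a level of $K^N$ with projectum $\lambda$. The map $k\restriction J$ belongs to $M$, as it inverts the collapse of the hull of $\lambda$ and finitely many parameters in $k(J)$. By Theorem \ref{thm:K}(2) in $M$, $J$ is a level of $K^M$. Such levels are cofinal below $(\lambda^+)^{K^N}$. It follows that the set $\mathcal O$ of well-orders of $\lambda$ that lie in $K^N$ is an element of $M$.

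Using GCH, fix surjections $e_\nu\colon[\nu,\nu^+)\rightarrow P(\nu)$ for the infinite cardinals $\nu<\kappa$. For a well-order $w$ of $\kappa$, let $B_w=j_U(e)_\kappa(\ot(w))$. By normality,
$$B_w\cap\nu=e_\nu(\ot(w\restriction\nu))\quad\text{for $U$-almost all }\nu.$$
Since $(\kappa^+)^K=\kappa^+$, every subset of $\kappa$ is $B_w$ for some $w\in K$.

Now transfer these statements to $N$, and use that $i(e)_\nu=j(e)_\nu$ for $\nu<\lambda$. We find that $P(\lambda)^N$ is exactly the collection of $B\subseteq\lambda$ for which there is $w\in\mathcal O$ such that
$$B\cap\kappa_n=j(e)_{\kappa_n}(\ot(w\restriction\kappa_n))\quad\text{for all but finitely many }n.$$
This defines $P(\lambda)^N$ in $M$ from $\mathcal O$, $j(e)$ and $s$.
\end{proof}

Since $\lambda$ is inaccessible in $N$, the claim implies that $P(V_\lambda)^N\in M$. Let $Z$ be the $N$-ultrafilter over $i(X)$ derived from $k$ using $s$.

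\begin{claim}\label{claim:Z}
$Z\in M$.
\end{claim}
\begin{proof}[Proof of claim]
Fix a reduction $f\colon U\rightarrow W$. For $t\in X$ with $\nu=\sup t$, let
$$\mathcal H_t=\{a\subseteq\nu\mid\text{for all }B\in U,\text{ if }B\cap(\nu+1)=a\text{ then }t\in f(B)\}.$$
Let $\mathcal H=[t\mapsto\mathcal H_t]_W$. For $A\subseteq\kappa$, put $g(A)=\{t\in X\mid A\cap\sup t\in\mathcal H_t\}$. For $B\in P(\lambda)^N$ we have $k(B)\cap\lambda=B$, and so
\begin{equation}\label{eq:H}
i(g)(B)\in Z\iff B\in\mathcal H.
\end{equation}

Suppose that $A\in U$ consists of inaccessible cardinals. Then $\sup t\notin A$ for all $t\in X$, so $g(A)\subseteq f(A)$. We check that $i(A)\in\mathcal H$. Note that $i(A)=j(A)\cap(\lambda+1)$. Let $B\in j(U)$ satisfy $B\cap(\lambda+1)=i(A)$, and write $B=j(b)(s)$ with $b\colon X\rightarrow U$. By normality and $\kappa$-completeness, $U$ contains
$$A'=\{\alpha\in A\mid\alpha\in b(t)\text{ for all }t\in X\text{ with }\sup t<\alpha\}.$$
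Then $j(A')\subseteq B$, so $s\in j(f(A'))\subseteq j(f)(B)$, as required.

Now let $Y\in Z$, say $Y=i(h)(s\restriction n)$. The set $X'=\{t\in X\mid t\in h(t\restriction n)\}$ belongs to $W$. Choose $A\in U$ consisting of inaccessible cardinals with $f(A)\subseteq X'$. Then $B=i(A)$ belongs to $\mathcal H\cap P(\lambda)^N$, and
\begin{equation}\label{eq:Y}
\{t\in i(g)(B)\mid t\restriction n=s\restriction n\}\subseteq Y.
\end{equation}
Conversely, if $Y\in P(i(X))^N$ satisfies \eqref{eq:Y} for some $n$ and some $B\in\mathcal H\cap P(\lambda)^N$, then $Y\in Z$ by \eqref{eq:H}. Thus $Z$ is definable from $\mathcal H$, $s$, $i(\langle\mathcal H_t\rangle_{t\in X})$ and $P(V_\lambda)^N$. All of these belong to $M$.
\end{proof}

Every ordinal below $j(\kappa)$ has the form $k(h)(s)$ for some $h\colon i(X)\rightarrow\lambda$ in $N$. So these functions, ordered modulo $Z$, form a well-order of type $j(\kappa)$. By Claims \ref{claim:power} and \ref{claim:Z}, this well-order belongs to $M$, where it has cardinality at most $2^\lambda$. But in $M$, $j(\kappa)$ is an inaccessible cardinal above $\lambda$. This is a contradiction.
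\end{proof}

\section{Open problems}
The following is what remains of Question \ref{q:BD}:
\begin{question}
Is it consistent that there are a normal measure $U$ and an ultrafilter $W\leq_T U$ such that $U^n\leq_{RF}W$ for all $n<\omega$?
\end{question}
By Main Theorem \ref{main:normal}(3), such a pair in a model of GCH would yield an inner model with a Woodin cardinal. The hypotheses of that result are used only in Claim \ref{claim:power}.

Main Theorem \ref{main:UA} describes an initial segment of the Tukey order under UA. Beyond the Mitchell models there are irreducible ultrafilters that are not isomorphic to normal measures, and they lie outside this segment.
\begin{question}
Assume UA and that every irreducible ultrafilter is isomorphic to a Dodd sound one. Is there an invariant, extending the spectrum, which classifies the iterated sums of $p$-points up to Tukey equivalence?
\end{question}
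\begin{question}
Does UA imply that the Tukey order on $\sigma$-complete ultrafilters is well-founded?
\end{question}

\end{document}
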